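\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A short proof of the Ma--Wu theorem\\ on bisections under degree constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma and Wu proved that every graph has a bisection in which each vertex $v$ has at least $(1/4-o(1))d(v)$ neighbors in its own part, and a bisection in which each vertex has that many neighbors in the opposite part. We give one short proof of both statements. It consists of a random partial coloring, one round of vertex deletions, and the usual maximum cut argument. It also gives more:
\begin{itemize}
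\item the loss $o(d)$ at a vertex of degree $d$ is at most $5\sqrt{d\log(d+1)}$;
\item one may prescribe, edge by edge, whether an edge counts when it lies inside a part or when it crosses the bisection.
\end{itemize}
The tripartition theorems of Ma and Wu follow from the same argument.
\end{abstract}

\section{Introduction}

Many problems in graph theory ask for a partition of the vertex set that meets a requirement at every vertex. The basic examples concern \emph{degree constraints}. By an observation usually credited to Erd\H{o}s, in a maximum cut
\begin{equation}\label{eq:ext}
\text{each vertex has at least $k$ neighbors in the opposite part,}
\end{equation}
provided that the minimum degree is at least $2k-1$. Thomassen~\cite{T} showed that large minimum degree also forces a partition into two non-empty parts in which
\begin{equation}\label{eq:int}
\text{each vertex has at least $k$ neighbors in its own part,}
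\end{equation}
and Stiebitz~\cite{S} showed that minimum degree $2k+1$ is enough. No minimum degree guarantees \eqref{eq:ext} and \eqref{eq:int} together, by a construction of K\"uhn and Osthus~\cite{KO}.

These problems become harder when the partition must be a \emph{bisection}, meaning that the sizes of its two parts differ by at most one. Bollob\'as and Scott~\cite{BS} conjectured that some bisection gives each vertex $v$ at least $(d(v)-1)/2$ neighbors in the opposite part. Ji, Ma, Yan and Yu~\cite{JMYY} found counterexamples and proposed the weaker bound $d(v)/2-O(1)$. Related questions have been studied for regular graphs~\cite{BL} and random graphs~\cite{FKNSS}, and there are bounds whose error term involves the maximum degree~\cite{BPY}. For arbitrary graphs, the first bounds linear in $d(v)$ are the following.

\begin{theorem}[Ma and Wu {\cite[Theorems 1 and 2]{MW}}]\label{thm:MW}
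Let $G$ be any graph.
\begin{itemize}
\item[(i)] In some bisection of $G$, each vertex $v$ has at least $d(v)/4-o(d(v))$ neighbors in its own part.
\item[(ii)] In some bisection of $G$, each vertex $v$ has at least $d(v)/4-o(d(v))$ neighbors in the opposite part.
\end{itemize}
\end{theorem}

In~\cite{MW} the two statements are obtained by different multi-step procedures for relocating the vertices of a random tripartition. In this paper we prove both by a single short argument.

\subsection{Bisections of signed graphs}

A \emph{signed graph}~\cite{Har} is a graph $G$ with a sign $s(e)\in\{1,-1\}$ on each edge $e$. A bipartition \emph{satisfies} a positive edge if its ends are in the same part, and a negative edge if its ends are in different parts. Our main result is as follows.

\begin{theorem}\label{thm:main}
Every signed graph has a bisection in which each vertex $v$ is incident with at least
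\[
\frac{d(v)}4-5\sqrt{d(v)\log(d(v)+1)}
\]
satisfied edges.
\end{theorem}

Making all edges positive gives Theorem~\ref{thm:MW}(i), and making them all negative gives Theorem~\ref{thm:MW}(ii). The error term is also stronger than the one established in~\cite{MW}. There, for each fixed $\varepsilon>0$, a bisection depending on $\varepsilon$ gives the bound $(1/4-\varepsilon)d(v)$ at all vertices of large enough degree. Theorem~\ref{thm:main} provides one bisection that serves for every $\varepsilon$.

\subsection{Tripartitions with prescribed sizes}

Ma and Wu also find tripartitions whose third part can be distributed freely between the other two. The next theorem contains their internal and external results of this kind~\cite[Theorems 14 and 17]{MW}. It is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:tri}
Let $0<q\le 1/2$, $0<\varepsilon\le1$ and $K=6/\varepsilon^4$. Every signed graph on $n\ge K$ vertices has a vertex partition $A\cup B\cup C$ such that
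\begin{itemize}
\item[(1)] $|A|$ and $|B|$ lie between $(q-\varepsilon)n$ and $(q+\varepsilon)n$;
\item[(2)] each $v\in A\cup B$ with $d(v)\ge K$ is incident with at least $(q/2-\varepsilon)d(v)$ edges of $G[A\cup B]$ that are satisfied by $(A,B)$;
\item[(3)] each $v\in C$ with $d(v)\ge K$ has at least $(q-2\varepsilon)d(v)$ edges to $A\cup B$ that become satisfied if $v$ joins $A$, and at least as many as $(q-2\varepsilon)d(v)$ that become satisfied if $v$ joins $B$.
\end{itemize}
\end{theorem}

In particular, one of \eqref{eq:ext} and \eqref{eq:int} can be required of all vertices and the other of almost all. For constant signs this is \cite[Corollaries 5 and 8]{MW}.

\begin{corollary}\label{cor:both}
For each $\varepsilon>0$ there is $c_\varepsilon$ with the following property. For every integer $k\ge1$, every signed graph on $n$ vertices with minimum degree at least $c_\varepsilon k$ has a bisection in which all vertices are incident with at least $k$ satisfied edges, and at least $(1-\varepsilon)n$ vertices are incident with at least $k$ unsatisfied edges.
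\end{corollary}

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:pre} contains the notation and the one deterministic lemma that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:bis}, and Theorem~\ref{thm:tri} and Corollary~\ref{cor:both} in Section~\ref{sec:tri}. Section~\ref{sec:end} discusses the constant $1/4$.

\medskip
\noindent\textbf{Proof overview.} Color the vertices at random with two colors, leaving a few uncolored. Delete the vertices with atypical neighborhoods, and then repeatedly delete colored vertices that have too few satisfied edges left. Recolor the deleted vertices and their uncolored neighbors so as to satisfy as many edges as possible. Few vertices change, and those still uncolored can take either color, so we use them to balance the parts.

Several ingredients are taken from Ma and Wu~\cite{MW}: the random tripartition, the count of atypical vertices weighted by degree, and the deletion process controlled by counting edges (their Lemma~13). Their external argument also sets aside the neighbors of deleted vertices in the third part, and ends with a maximum cut of a leftover set. Our proof differs in two ways. First, we delete in the graph of satisfied edges and then optimize over the whole set of affected vertices, including its edges to the rest of the graph. This one step replaces all the relocation procedures of~\cite{MW} and does not depend on the signs. Second, the edge count bounds the uncolored neighbors of the deleted vertices directly, and it allows an edge to be shared unequally between its ends. Unequal sharing is needed only for the explicit error term. We use no result of~\cite{MW}.

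\section{Preliminaries}\label{sec:pre}

\subsection{Basic notions}

Graphs are finite and simple, and logarithms are natural. Let $G$ be a signed graph with vertex set $V$, and write $N(v)$ and $d(v)$ for the neighborhood and degree of $v$. A \emph{partial coloring} is a map $x\colon V\to\{1,-1,0\}$. Its \emph{color classes} are $x^{-1}(1)$ and $x^{-1}(-1)$, and the vertices of $x^{-1}(0)$ are \emph{uncolored}. It \emph{satisfies} the edge $uv$ if $x(u)x(v)=s(uv)$. Given $x$, we split $N(v)$ into the three sets
\[
N_0(v)=\{u\in N(v):x(u)=0\},\qquad N_i(v)=\{u\in N(v): i\cdot x(u)=s(uv)\}\quad (i=\pm1).
\]
Thus giving $v$ the color $i$ satisfies exactly its edges to $N_i(v)$. These sets always refer to the partial coloring named $x$, and they do not depend on $x(v)$.

\subsection{A probabilistic inequality}

\begin{lemma}[Hoeffding~\cite{Hoe}]\label{lem:hoe}
Let $Z$ be a sum of $d$ independent random variables, each taking values in an interval of length $\ell$. Then $\Prob(Z\le \E Z-t)\le \exp\bigl(-2t^2/(d\ell^2)\bigr)$ for all $t>0$.
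\end{lemma}

\subsection{Key lemma for repairing a partial coloring}

Fix a number $\lambda>0$, a \emph{demand} $a(v)\le d(v)/2$ at each vertex, and for each edge $uv$ two \emph{shares} $w(v,u),w(u,v)\in[0,1]$ with sum $1$. On a first reading one may take all shares to be $1/2$. Given a partial coloring $x$, call a vertex $v$ \emph{bad} if $a(v)>0$ and
\begin{equation}\label{eq:bad}
\sum_{u\in N_i(v)}w(v,u)<a(v)+\lambda\bigl(1+|N_0(v)|\bigr)\qquad\text{for some } i\in\{1,-1\}.
\end{equation}
Since shares are at most $1$,
\begin{equation}\label{eq:good}
\text{if $v$ is not bad, then $|N_1(v)|\ge a(v)$ and $|N_{-1}(v)|\ge a(v)$.}
\end{equation}

\begin{lemma}\label{lem:key}
Let $x$ be a partial coloring and let $D$ be its set of bad vertices. There is a partial coloring $y$ that differs from $x$ on at most
\[
M=\Bigl(1+\frac1\lambda\Bigr)\sum_{v\in D}\bigl(d(v)+1\bigr)
\]
vertices and has the following properties.
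\begin{itemize}
\item[(a)] If $y(v)\ne0$, then $v$ is incident with at least $a(v)$ edges satisfied by $y$.
\item[(b)] If $y(v)=0$, then $v$ is not bad, and $y=x$ on $N_1(v)\cup N_{-1}(v)$.
\end{itemize}
Consequently, however the vertices of $y^{-1}(0)$ are then colored, each vertex $v$ is incident with at least $a(v)$ satisfied edges.
\end{lemma}

\begin{proof}
\emph{Step 1: deleting.} Let $H$ be the graph of edges satisfied by $x$. Start with $F=D$. As long as some $v\notin F$ with $x(v)\neq0$ has fewer than $a(v)$ $H$-neighbors outside $F$, add $v$ to $F$. From now on $F$ is the final set.

Let $m$ be the number of edges of $H$ that meet $F$. Each $v\in F\setminus D$ brought fewer than $a(v)$ new such edges when it was added, so
\[
m\le\sum_{v\in D}d(v)+\sum_{v\in F\setminus D}a(v).
\]
Each $v\in F\setminus D$ has $a(v)>0$ and is not bad, and its $H$-neighborhood is $N_{x(v)}(v)$. As the two shares of an edge sum to $1$,
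\[
m\ge\sum_{v\in F\setminus D}\ \sum_{u\in N_{x(v)}(v)}w(v,u)\ge\sum_{v\in F\setminus D}\Bigl(a(v)+\lambda\bigl(1+|N_0(v)|\bigr)\Bigr).
\]
Hence $\sum_{v\in F\setminus D}(1+|N_0(v)|)\le\lambda^{-1}\sum_{v\in D}d(v)$. It follows that the set
\[
U=F\cup\bigcup_{v\in F}N_0(v)
\]
has at most $M$ vertices. Note that every vertex of $U\setminus F$ is uncolored by $x$.

\smallskip
\emph{Step 2: recoloring.} Among the partial colorings that equal $x$ outside $U$ and color all of $U$, let $y$ satisfy the most edges.

Let $v\in U$. Reversing the color of $v$ does not help, so $y$ satisfies at least half of the edges from $v$ to vertices colored by $y$. There are at least $2a(v)$ such edges. Indeed, if $v\in F$, then $y$ colors all neighbors of $v$; and if $v\notin F$, then $v$ is not bad and \eqref{eq:good} applies. This gives (a) for $v$.

Now let $v\notin U$. If $x(v)\ne0$, then $v$ has at least $a(v)$ $H$-neighbors outside $F$. They are colored by $x$, so they lie outside $U$, and (a) holds. If $x(v)=0$, then $v$ is not bad and has no neighbor in $F$. So $N_1(v)\cup N_{-1}(v)$ avoids $U$, and (b) holds.

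The last assertion follows from (a), (b) and \eqref{eq:good}.
\end{proof}

\section{Finding bisections}\label{sec:bis}

By Lemma~\ref{lem:key}, it is enough to find a partial coloring whose color classes both have at most $n/2-M$ vertices. We leave a vertex of degree $d$ uncolored with probability about $1/\sqrt d$. To pay for being uncolored more often, a vertex of small degree gives its neighbors of large degree a larger share of their common edges.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}.]
Let $n=|V|$ and $\lambda=1$, and set
\[
a(v)=\frac{d(v)}4-5\sqrt{d(v)\log(d(v)+1)},\qquad
p(v)=\min\Bigl\{\frac16,\frac2{\sqrt{d(v)}}\Bigr\},\qquad
w(v,u)=\frac12+3p(u)-3p(v),
\]
where $p(v)=1/6$ if $d(v)=0$. The shares lie in $[0,1]$, and the two shares of an edge sum to $1$. If $a(v)>0$, then $d(v)>400\log2>144$, so $p(v)=2/\sqrt{d(v)}$. We may assume that such a vertex exists, since otherwise any bisection will do. Then $n>144$, so $p(v)\ge2/\sqrt n$ for all $v$, and
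\[
P:=\sum_{v\in V}p(v)\ge2\sqrt n.
\]
Independently for each $v$, let $x(v)=0$ with probability $p(v)$, and otherwise let $x(v)$ be $1$ or $-1$ with equal probability.

\smallskip
\emph{Bad vertices are rare.} Fix $v$ with $a(v)>0$ and fix $i\in\{1,-1\}$. Write $d=d(v)$ and $L=\sqrt{d\log(d+1)}\ge2\sqrt d$. The inequality in \eqref{eq:bad} says that $Z<a(v)+1$, where
\[
Z=\sum_{u\in N_i(v)}w(v,u)-|N_0(v)|.
\]
The $d$ neighbors of $v$ contribute independently to $Z$. The contribution of $u$ lies in $[-1,1]$ and has mean
\[
\frac{1-p(u)}2\,w(v,u)-p(u)\ \ge\ \frac{w(v,u)}2-\frac32p(u)\ =\ \frac14-\frac32p(v).
\]
So $\E Z\ge d/4-3\sqrt d$, and $\E Z-(a(v)+1)\ge5L-3\sqrt d-1\ge3L$. By Lemma~\ref{lem:hoe}, applied for both values of $i$,
\[
\Prob(v\text{ is bad})\le2\exp\Bigl(-\frac{9L^2}{2d}\Bigr)=2(d+1)^{-9/2}\le\frac{p(v)}{8(d+1)}.
\]
Vertices with $a(v)\le0$ are never bad. Therefore $M=2\sum_{v\in D}(d(v)+1)$ satisfies $\E M\le P/4$.

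\smallskip
\emph{There is room to balance.} Let $S=\sum_v x(v)$. The larger color class of $x$ has
\[
T=\frac{n-|x^{-1}(0)|+|S|}2
\]
vertices. We have $\E|x^{-1}(0)|=P$ and $\E|S|\le\sqrt{\E S^2}\le\sqrt n\le P/2$, so $\E T\le n/2-P/4$. Hence $T+M\le n/2$ for some choice of $x$.

Apply Lemma~\ref{lem:key} to this $x$. Both color classes of $y$ have at most $n/2$ vertices, so $y$ extends to a bisection. In this bisection each vertex $v$ is incident with at least $a(v)$ satisfied edges.
\end{proof}

\section{Finding tripartitions}\label{sec:tri}

Here we use Lemma~\ref{lem:key} with equal shares and with the same probabilities at all vertices.

\begin{proof}[\bf Proof of Theorem~\ref{thm:tri}.]
Take all shares to be $1/2$ and let $\lambda=\varepsilon/4$. Let $a(v)=(q/2-\varepsilon)d(v)$ if $d(v)\ge K$, and $a(v)=0$ otherwise. Independently for each $v$, let $x(v)$ be $1$, $-1$ or $0$ with probabilities $q$, $q$ and $1-2q$.

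If a vertex $v$ of degree $d$ is bad, then $d\ge K$, and \eqref{eq:bad} gives $|N_i(v)|<(q-\varepsilon)d$ for some $i=\pm1$. By Lemma~\ref{lem:hoe} this has probability at most $2e^{-2\varepsilon^2d}$. Using $e^{-z}\le6/z^3$ for $z>0$, we see that the contribution of $v$ to $\E M$ is at most
\[
\frac5\varepsilon\cdot2d\cdot2e^{-2\varepsilon^2d}\le\frac{15}{\varepsilon^7d^2}\le\frac\varepsilon2.
\]
The size of each color class has mean $qn$ and standard deviation at most $\sqrt n/2\le\varepsilon n/4$. So for some $x$, the sum of $M$ and the two absolute deviations from $qn$ is at most $\varepsilon n$.

Take $y$ from Lemma~\ref{lem:key}, and let $A=y^{-1}(1)$, $B=y^{-1}(-1)$ and $C=y^{-1}(0)$. Then (1) holds, and (2) follows from (a). With shares $1/2$, a vertex that is not bad has $|N_i(v)|\ge2a(v)$ for $i=\pm1$, so (3) follows from (b).
\end{proof}

To recover \cite[Theorems 14 and 17]{MW} with their parameters $c$ and $\varepsilon$, apply Theorem~\ref{thm:tri} with $q=(1-c)/2-\varepsilon$ and with $\varepsilon/2$ in place of $\varepsilon$. The degree bounds in those theorems are non-positive at degrees below $K=96/\varepsilon^4$.

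\begin{proof}[\bf Proof of Corollary~\ref{cor:both}.]
We may assume $\varepsilon\le1$. Let $\eta=\varepsilon/16$ and $c_\varepsilon=6/\eta^4$, and apply Theorem~\ref{thm:tri} with $q=4\eta$ and with $\eta$ in place of $\varepsilon$. Since $|A|,|B|\le\varepsilon n/2$, we can distribute $C$ to obtain a bisection, and $|C|\ge(1-\varepsilon)n$. Each vertex $v$ is then incident with at least $\eta d(v)\ge k$ satisfied edges. If $v\in C$, then the edges to $A\cup B$ that the other placement of $v$ would have satisfied are unsatisfied, and there are at least $2\eta d(v)\ge k$ of them.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

By Theorem~\ref{thm:main}, minimum degree $4k+O\bigl(\sqrt{k\log(k+1)}\bigr)$ guarantees a bisection satisfying \eqref{eq:ext} and a bisection satisfying \eqref{eq:int}. Ma and Wu~\cite{MW} ask whether $2k+o(k)$ suffices. We do not improve their constant. In our proof it arises in Step~1 of Lemma~\ref{lem:key}: a random coloring satisfies about half of the edges at a vertex, and the count credits the vertex with about half of each. The recoloring in Step~2 loses only one of these two factors of $2$. It is natural to ask their question for arbitrary signs.

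\begin{question}
Does every signed graph have a bisection in which each vertex $v$ is incident with at least $d(v)/2-o(d(v))$ satisfied edges?
\end{question}

\begin{thebibliography}{99}

\bibitem{BL} A.~Ban and N.~Linial, Internal partitions of regular graphs, \emph{J. Graph Theory} 83 (2016), 5--18.

\bibitem{BPY} J.~Bang-Jensen, F.~Pirot and A.~Yeo, Vertex-partitions of 2-edge-colored graphs, arXiv:2508.18957.

\bibitem{BS} B.~Bollob\'as and A.~D.~Scott, Problems and results on judicious partitions, \emph{Random Structures Algorithms} 21 (2002), 414--430.

\bibitem{FKNSS} A.~Ferber, M.~Kwan, B.~Narayanan, A.~Sah and M.~Sawhney, Friendly bisections of random graphs, arXiv:2105.13337.

\bibitem{Har} F.~Harary, On the notion of balance of a signed graph, \emph{Michigan Math. J.} 2 (1953), 143--146.

\bibitem{Hoe} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

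\bibitem{JMYY} Y.~Ji, J.~Ma, J.~Yan and X.~Yu, On problems about judicious bipartitions of graphs, arXiv:1701.07162.

\bibitem{KO} D.~K\"uhn and D.~Osthus, Partitions of graphs with high minimum degree or connectivity, \emph{J. Combin. Theory Ser. B} 88 (2003), 29--43.

\bibitem{MW} J.~Ma and H.~Wu, Bisections of graphs under degree constraints, \emph{Advances in Combinatorics} 2026:5, doi:10.19086/aic.2026.5; arXiv:2504.15096.

\bibitem{S} M.~Stiebitz, Decomposing graphs under degree constraints, \emph{J. Graph Theory} 23 (1996), 321--324.

\bibitem{T} C.~Thomassen, Graph decomposition with constraints on the connectivity and minimum degree, \emph{J. Graph Theory} 7 (1983), 165--167.

\end{thebibliography}

\end{document}
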